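\documentclass[orivec]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\mimp}{\mathbin{-\!*}}
\newcommand{\sept}{\mathbin{-\!\circledast}}
\newcommand{\munit}{\top^*}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sa}{\mathsf{s}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Heap}{\mathcal{H}}
\newcommand{\Fin}{\mathcal{P}}
\newcommand{\Int}{\mathcal{I}}
\newcommand{\Frag}{\mathcal{F}}
\newcommand{\Kcl}{\mathcal{K}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\never}{\mathit{never}}
\newcommand{\wh}{\mathit{wh}}
\newcommand{\fr}{\mathit{fr}}
\newcommand{\NEXP}{\textsc{NExpTime}}

\begin{document}

\title{The Decision Problem for Propositional Abstract Separation Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Propositional abstract separation logic is undecidable, so its calculi and
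provers give only semi-decision procedures. We determine exactly which nestings
of the multiplicative connectives are responsible. Each connective that asks for
a witness has a \emph{pattern}, which records the universal connectives directly
above it. We identify a regular set of \emph{safe} patterns and prove a
dichotomy. Satisfiable formulae with only safe patterns have models of
exponential size, and their satisfiability problem is \NEXP-complete. Any one
unsafe pattern makes the problem undecidable. The boundary is the same for every
combination of cancellativity, indivisible unit, disjointness and splittability.
The decidable class contains all entailments built from literals with $\top$,
$\bot$, $\land$, $\lor$, separating conjunction and magic wand, nested without
restriction.

For Reynolds' heap model we prove a second dichotomy, in which only the
alternation-free class is decidable. Nevertheless, for entailments built from
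variables with $\land$, $\lor$, separating conjunction and magic wand, validity
in the heap model coincides with abstract validity. On these entailments the
labelled sequent calculus of H\'ou et al.\ is therefore complete for heaps, and
validity is co-\NEXP-complete.
\end{abstract}

\section{Introduction}

Program proofs in separation logic~\cite{reynolds} rely throughout on entailments
between assertions. Besides the Boolean connectives, assertions use
\emph{separating conjunction} $*$, which cuts a heap into disjoint parts, its
unit $\munit$, and the \emph{magic wand} $\mimp$, which quantifies over the
disjoint extensions of a heap. Calcagno et al.~\cite{coy} replaced heaps by the
elements of an arbitrary \emph{separation algebra}, so that one logic could serve
many notions of resource. The propositional formulae valid in all separation
algebras form Propositional Abstract Separation Logic (PASL). Its variables stand
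for predicates about which nothing is assumed, so it governs those steps of a
verification that do not unfold definitions.

H\'ou, Clouston, Gor\'e and Tiu~\cite{hcgt,hcgt2} gave PASL a cut-free labelled
sequent calculus $LS_{PASL}$, extended it to the further properties of separation
algebras proposed by Dockins et al.~\cite{dockins}, and built a theorem prover on
it. Their work meets two limits. First, PASL is undecidable~\cite{bk,lwg}, so
proof search need not stop on an invalid formula. Second, the calculus is
complete for an abstract semantics, whereas programs run on heaps. The familiar
ways of recovering decidability give up either the magic wand or the
propositional variables. This paper asks how much really has to be given up.

We answer in the manner of the classical decision problem~\cite{bgg}, by
classifying formulae according to their alternations. In negation normal form,
two connectives are existential: $*$ asks for a splitting, and the dual $\sept$
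of the magic wand asks for an extension. The other two multiplicative connectives
are universal. Entering one of their arguments moves from a world to all of its
parts ($\sd$), to all of its extensions ($\su$), or to all worlds compatible with
it ($\sa$). The \emph{block} of an existential connective is the word of such
moves made since the last existential connective above it. Our main result,
Theorem~\ref{thm:main}, is that Table~\ref{tab:safe} gives the exact boundary.
All its safe entries can be used together, to any depth, at the cost of
nondeterministic exponential time. Each unsafe entry is undecidable by itself.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
Block & above $*$ & above $\sept$\\
\hline
empty & safe & safe\\
in $\su^+$ & safe & unsafe\\
in $\sd^+$ or in $\su^*\sa\,\sd^*$ & unsafe & safe\\
any other word & unsafe & unsafe\\
\hline
\end{tabular}\\[4pt]
\caption{The boundary of decidability for PASL.}
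\label{tab:safe}
\end{table}

The safe class is large. It contains every entailment that does not use additive
implication or $\munit$ and that negates only variables, however deeply $*$ and
$\mimp$ are nested. The difficulty in deciding it is that each witness creates
new worlds, at which the universal connectives ask for further witnesses. We stop
this process by applying separation to the formula itself. The right to create a
witness for a subformula is made into a resource, owned by the worlds of the
model under construction. The safe patterns are those along which owning that
resource, or lacking it, is preserved.

Heaps behave differently, and the cause is the \emph{cross-split} property. In
its presence every non-empty block is undecidable (Theorem~\ref{thm:cs}). The
difference vanishes for entailments built from variables by $*$, $\mimp$, $\land$
and $\lor$. We show that a finite abstract counter-model to such an entailment
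can be turned into a heap counter-model (Theorem~\ref{thm:heap}). So on this
fragment $LS_{PASL}$ proves everything that is true of heaps.

Section~\ref{sec:pasl} fixes the semantics and defines patterns.
Section~\ref{sec:model} constructs small models for safe formulae, and
Section~\ref{sec:lower} gives the lower bounds. Section~\ref{sec:ext} combines
these for the extensions of PASL, and Section~\ref{sec:heap} treats the heap
model. Sections~\ref{sec:future} and~\ref{sec:related} cover future and related
work. The longer proofs are given in full in the appendix.

\section{Nesting patterns for PASL}
\label{sec:pasl}

\subsection{Propositional abstract separation logic}

\begin{definition}
A \emph{partial commutative monoid} (PCM) is a triple $(H,\circ,\epsilon)$ in
which $\circ$ is a commutative and associative partial operation on $H$ with unit
$\epsilon$. In these laws, one side is defined iff the other is. A
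\emph{separation algebra} is a cancellative PCM. A PCM has
\begin{description}
\item[indivisible unit] if $h_1\circ h_2=\epsilon$ implies $h_1=\epsilon$;
\item[disjointness] if $h\circ h$ is defined only for $h=\epsilon$;
\item[splittability] if every $h\neq\epsilon$ is a composition of two elements
other than $\epsilon$;
\item[cross-split] if whenever $h_1\circ h_2=h_3\circ h_4$ is defined, there are
$h_{13},h_{14},h_{23},h_{24}$ with $h_i=h_{i3}\circ h_{i4}$ for $i=1,2$ and
$h_j=h_{1j}\circ h_{2j}$ for $j=3,4$.
\end{description}
\end{definition}

Elements are called \emph{worlds}. If $h=h_0\circ h_1$ then $h_0$ is a
\emph{part} of $h$, the world $h$ is an \emph{extension} of $h_0$, and $h_0,h_1$
are \emph{compatible}. We use three particular separation algebras. The
\emph{heap model} $\Heap$ consists of the finite partial functions
$\Nat\rightharpoonup\Nat$, composed by union when their domains are disjoint. The
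algebra $\Fin$ consists of the finite subsets of $\Nat$, and $\Int$ of the finite
unions of bounded real intervals $[a,b)$, both under disjoint union. All three
have indivisible unit, disjointness and cross-split, and $\Int$ also has
splittability.

A valuation assigns a set of worlds to each variable. The Boolean connectives are
classical, $\munit$ holds exactly at $\epsilon$, and
\[
\begin{array}{lcl}
h\Vdash A*B &\text{ iff }& h=h_0\circ h_1 \text{ for some } h_0\Vdash A \text{ and } h_1\Vdash B,\\
h\Vdash A\mimp B &\text{ iff }& h\circ h'\Vdash B \text{ for every } h'\Vdash A \text{ compatible with } h.
\end{array}
\]
A formula is \emph{satisfiable over} a class of PCMs if it holds at some world of
some member under some valuation. It is \emph{valid} if its negation is not
satisfiable. H\'ou et al.~\cite{hcgt} prove that a formula is valid in all
separation algebras iff it has a cut-free derivation in $LS_{PASL}$.

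To push negation inwards we add three abbreviations:
\[
A\sept B=\lnot(A\mimp\lnot B),\qquad
[A,B]_\downarrow=\lnot(\lnot A*\lnot B),\qquad
[A,B]_\uparrow=\lnot A\mimp B .
\]
Thus $h\Vdash A\sept B$ iff some compatible $h'\Vdash A$ has $h\circ h'\Vdash B$.
Next, $h\Vdash[A,B]_\downarrow$ iff each splitting $h=h_0\circ h_1$ has
$h_0\Vdash A$ or $h_1\Vdash B$. Finally, $h\Vdash[A,B]_\uparrow$ iff each
compatible $h'$ has $h'\Vdash A$ or $h\circ h'\Vdash B$. The \emph{normal
formulae} are
\[
\varphi::= p\mid\lnot p\mid\top\mid\bot\mid\lnot\munit\mid\varphi\land\varphi\mid
\varphi\lor\varphi\mid\varphi*\varphi\mid\varphi\sept\varphi\mid
[\varphi,\varphi]_\downarrow\mid[\varphi,\varphi]_\uparrow ,
\]
and we identify a formula with its negation normal form. The only omission is the
literal $\munit$. So in a formula tested for validity, $\munit$ may occur only
positively. Proposition~\ref{prop:unit} shows that this restriction is needed.

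A \emph{covering} is a map $f:M'\to M$ between PCMs such that (i) $f$ preserves
the unit and all defined compositions; (ii) each splitting of $f(h)$ is the image
of a splitting of $h$; and (iii) each world compatible with $f(h)$ is the image
of a world compatible with $h$. By (iii) it is onto.

\begin{lemma}\label{lem:cover}
Let $f:M'\to M$ be a covering, and pull a valuation on $M$ back along $f$. If
$\varphi$ is normal and $f(h)\Vdash\varphi$, then $h\Vdash\varphi$.
\end{lemma}
\begin{proof}
By induction on $\varphi$, using (ii) for $*$, (iii) for $\sept$, and (i) for the
two bracket connectives and $\lnot\munit$.\qed
\end{proof}

A PCM is \emph{heap-like} if it has a covering onto $\Fin$. The algebras $\Heap$
and $\Int$ are heap-like, by the maps $h\mapsto\mathit{dom}(h)$ and
$I\mapsto I\cap\Nat$.

\subsection{Safe formulae}

``Subformula'' always means an occurrence. The connectives $*$ and $\sept$ are
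\emph{existential}, and the two bracket connectives are \emph{universal}. In the
syntax tree of a normal formula, label both edges below $[A,B]_\downarrow$ with
$\sd$. Below $[A,B]_\uparrow$, label the edge to $A$ with $\sa$ and the edge to
$B$ with $\su$. Other edges have no label.

\begin{definition}[Patterns]
The \emph{block} of an existential subformula is the word read on the path down
to it from the nearest existential subformula above it, or from the root if there
is none. A \emph{pattern} is a pair $(\beta,\odot)$ of a non-empty word over
$\{\sd,\su,\sa\}$ and a connective $\odot\in\{*,\sept\}$. For a set $Q$ of
patterns, $\Frag(Q)$ is the set of normal formulae in which each existential
subformula with a non-empty block $\beta$ and main connective $\odot$ has
$(\beta,\odot)\in Q$.

The \emph{safe} patterns are $(\beta,*)$ for $\beta\in\su^+$, and $(\beta,\sept)$
for $\beta\in\sd^+\cup\su^*\sa\,\sd^*$. A formula is \emph{safe} if it lies in
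$\Frag(Q)$ for $Q$ the set of all safe patterns.
\end{definition}

Subformulae without existential connectives are unrestricted in every $\Frag(Q)$.
The class $\Frag(\emptyset)$ is the alternation-free one, in which no existential
connective lies below a universal one.

\begin{proposition}\label{prop:impfree}
Let $A$ and $B$ be built from variables, negated variables, $\top$, $\bot$ and
$\munit$ by $\land,\lor,*,\mimp$, with $\munit$ occurring only positively in
$A\to B$. Then $A\land\lnot B$ is safe.
\end{proposition}
\begin{proof}
Take polarities in $A\to B$. A negative $*$ stays existential. A negative wand
becomes universal, with $\su$ leading to a negative subformula and $\sa$ to a
positive one. A positive $*$ becomes universal, with $\sd$ leading to positive
subformulae. A positive wand becomes $\sept$. So a block ending at a negative
subformula lies in $\su^*$, and a block ending at a positive one lies in
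$\sd^*\cup\su^*\sa\,\sd^*$.\qed
\end{proof}

Substituting $p*\top$ for each variable $p$ stays within this class. It therefore
also covers the implication-free entailments of intuitionistic separation logic,
in which valuations are closed under extension.

\section{Small models for safe formulae}
\label{sec:model}

Fix a safe formula $\varphi$ of size $n$, a PCM $M$ with a valuation, and a world
$m_0\Vdash\varphi$. We build a small separation algebra $N$ from formal copies of
the witnesses found in $M$. Proofs of the lemmas are in Appendix~\ref{app:model}.

\subsection{Keys and tokens}

Each existential subformula $\psi$ has two \emph{keys}, written $\psi$ and
$\psi^\circ$, and there is one further key $\star$. For a subformula $\chi$, let
$K(\chi)$ be the set of keys of the existential subformulae of $\chi$, including
$\chi$ itself. An existential subformula $\psi$ of $\chi$ is \emph{exposed} in
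$\chi$ if no other existential subformula of $\chi$ lies above it. Let
$\Out(\chi)$ be the union of the sets $K(\psi)$, over the exposed $\psi$ that
have main connective $\sept$ and are reached from $\chi$ by a word in $\sd^*$.
Put $\In(\chi)=K(\chi)\setminus\Out(\chi)$. A world at which $\chi$ is required
will own the keys in $\In(\chi)$ and lack those in $\Out(\chi)$.

Write $\chi_0,\chi_1$ for the arguments of $\chi$. For $\land$ and $\lor$, the
sets $\In$ and $\Out$ are the unions of those of the arguments. For the other
connectives we have
\begin{equation}\label{eq:keys}
\begin{array}{lll}
\chi=\chi_0*\chi_1: & \In(\chi)=K(\chi);\\
\chi=\chi_0\sept\chi_1: & \Out(\chi)=K(\chi);\\
\chi=[\chi_0,\chi_1]_\downarrow: & \Out(\chi)=K(\chi), & \In(\chi_0)=\In(\chi_1)=\emptyset;\\
\chi=[\chi_0,\chi_1]_\uparrow: & \In(\chi)=K(\chi), & \In(\chi_0)=\Out(\chi_1)=\emptyset.
\end{array}
\end{equation}
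The last two lines are our only use of safety. They hold because the word from
$\chi$ to an exposed subformula is a suffix of its block. In a safe pattern, a
letter $\sd$ or $\sa$ is followed by a word in $\sd^*$ and then $\sept$. A letter
$\su$ is never followed in that way.

We will generate \emph{events} and \emph{tokens} in stages. An event is a pair
$(\psi,x)$ of an existential subformula and a set of tokens, and is called an
event \emph{for} $\psi$. A token $t$ carries four pieces of data:
\begin{itemize}
\item a \emph{value} $\mu(t)$, which is a world of $M$;
\item a non-empty \emph{estate}, which is a set of pairs $(k,i)$ with $k$ a key
and $i\in\Nat$, whose section at each key is empty or infinite;
\item a set of \emph{flags}, which are events for $\sept$-subformulae;
\item a \emph{past}, which is a set of events for $*$-subformulae.
\end{itemize}
For a finite multiset $x$ of tokens, $\mu(x)$ is the composition of the values of
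its members. Its estate, flags and past are the unions of theirs. We say that $x$
\emph{meets} a key $k$ if its estate contains some $(k,i)$. It \emph{holds} $k$
if the estate of a single member includes $\{k\}\times\Nat$. The key $\psi$ is
\emph{flagged} in $x$ if $x$ has a flag for $\psi$.

\begin{definition}[Consistency]
A finite multiset $x$ of tokens is \emph{consistent} if
\begin{enumerate}
\item $\mu(x)$ is defined;
\item the estates of its members are pairwise disjoint, so that $x$ is a set;
\item $x$ has at most one flag for each subformula, and meets no key flagged in it;
\item its past has at most one event for each subformula.
\end{enumerate}
It \emph{suits} $\chi$ if it holds every key in $\In(\chi)$, and no key in
$\Out(\chi)$ is met by $x$ or flagged in $x$.
\end{definition}

\begin{definition}[Tokens and events]\label{def:tokens}
The initial token $r$ has value $m_0$, estate
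$(\In(\varphi)\cup\{\star\})\times\Nat$, no flags and an empty past. Suppose that
$\psi$ is an existential subformula with arguments $\chi_0,\chi_1$, and that $x$
is a consistent set of tokens already generated which suits $\psi$ and has
$\mu(x)\Vdash\psi$. Then $e=(\psi,x)$ is an event. It generates new tokens, once
only, as follows.
\begin{itemize}
\item If $\psi=\chi_0*\chi_1$, it generates two \emph{pieces} $e_0,e_1$, with
values chosen so that $\mu(e_0)\circ\mu(e_1)=\mu(x)$ and $\mu(e_i)\Vdash\chi_i$.
Both have the flags of $x$, and the past of $x$ together with $e$. They partition
the estate of $x$. The keys in $\In(\chi_i)\cup\Out(\chi_{1-i})$ go wholly to
$e_i$, and every other non-empty section is divided into two infinite halves.
\item If $\psi=\chi_0\sept\chi_1$, it generates one token $e_0$, with value
chosen so that $\mu(e_0)\Vdash\chi_0$ and $\mu(x)\circ\mu(e_0)\Vdash\chi_1$. Its
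estate is $(\In(\chi_0)\cup\In(\chi_1)\cup\{\psi^\circ\})\times\Nat$. Its flags
are those of $x$ together with $e$, and its past is empty.
\end{itemize}
\end{definition}

\subsection{Model construction}

Let $\equiv$ be the least congruence on finite multisets of tokens with
$e_0+e_1\equiv x$ for each event $e=(\psi,x)$ for a $*$-subformula. Let $N$ be
the set of classes $[x]$ of consistent multisets. Put $[x]\circ[y]=[x+y]$ when
$x+y$ is consistent, and leave it undefined otherwise.

\begin{lemma}\label{lem:alg}
Consistency, value, estate and flags are invariant under $\equiv$. The structure
$N$ is a separation algebra with disjointness and indivisible unit.
\end{lemma}

\begin{lemma}\label{lem:count}
There are at most $2^{O(n^3)}$ consistent sets.
\end{lemma}

Give $N$ the valuation in which $[x]\Vdash p$ iff $\mu(x)\Vdash p$.

\begin{lemma}\label{lem:truth}
If $x$ is consistent and suits the subformula $\chi$, and $\mu(x)\Vdash\chi$,
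then $[x]\Vdash\chi$.
\end{lemma}

\begin{theorem}[Small models]\label{thm:small}
A safe formula of size $n$ that is satisfiable in some PCM is satisfiable in a
separation algebra with disjointness, indivisible unit and at most $2^{O(n^3)}$
worlds.
\end{theorem}
\begin{proof}
The set $\{r\}$ is consistent, suits $\varphi$ and has value $m_0$. Apply
Lemmas~\ref{lem:alg}--\ref{lem:truth}.\qed
\end{proof}

\section{Lower bounds}
\label{sec:lower}

Throughout this section $\Kcl$ is any class of PCMs with a heap-like member. By
Lemma~\ref{lem:cover}, a normal formula satisfiable in $\Fin$ is satisfiable over
$\Kcl$. Proofs of the lemmas are in Appendix~\ref{app:lower}.

\begin{lemma}\label{lem:hard}
Satisfiability over $\Kcl$ is \NEXP-hard for formulae $A\land\lnot B$ in
$\Frag(\emptyset)$, where $A$ and $B$ are built from variables by
$*,\mimp,\land,\lor$.
\end{lemma}

For undecidability we use tilings. A \emph{domino system} consists of a finite
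set $T$ of tiles, relations $\mathit{Hor},\mathit{Ver}\subseteq T^2$, a tile
$t_0$, and sets $\mathit{Right},\mathit{Top}\subseteq T$. For
$1\le m,m'\le\omega$, a \emph{tiling} of shape $m\times m'$ assigns a tile
$\tau(i,j)$ to all $i<m$ and $j<m'$, such that $\tau(0,0)=t_0$ and neighbouring
tiles are related by $\mathit{Hor}$ and $\mathit{Ver}$. If $m$ is finite then the
last column must lie in $\mathit{Right}$. If $m'$ is finite then the last row
must lie in $\mathit{Top}$.

\begin{lemma}\label{lem:insep}
The domino systems with a finite tiling are recursively inseparable from those
with no tiling of any shape.
\end{lemma}

Define $\Box_\sd A=[A,\bot]_\downarrow$, $\Box_\su A=[\bot,A]_\uparrow$ and
$\Box_\sa A=[A,\bot]_\uparrow$. These say that $A$ holds at all parts, at all
extensions, and at all compatible worlds. Compose them to obtain $\Box_\beta$ for
a word $\beta$. Every world extends $\epsilon$, so
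$\never(A)=\Box_\sd\Box_\su\lnot A$ says that no world satisfies $A$. When $A$ is
built from literals by $\land$ and $*$, this formula has no existential
connective. We use each tile as a variable.

\paragraph{Descending chains.}
Let $\Gamma$ be the conjunction of the following formulae.
\begin{enumerate}
\item[(G1)] $\never\bigl((X*Y)\land\bigwedge_{t\in T}\lnot t\bigr)$.
\item[(G2)] $\never(t\land(t'*x))$ for $(t,t')\notin\mathit{Hor}$, and
$\never(t\land(t'*y))$ for $(t,t')\notin\mathit{Ver}$.
\item[(G3)] $\never(t\land(X_e*Y))$ for $t\notin\mathit{Right}$, and
$\never(t\land(X*Y_e))$ for $t\notin\mathit{Top}$.
\item[(G4)] $\never(p\land(\lnot p*g))$ for $p\in\{x,y,X,Y\}$.
\end{enumerate}
Here $X$ and $Y$ mark two chains of worlds, $x$ and $y$ mark their steps, and
$X_e$ and $Y_e$ mark their ends. By (G4), removing a part that satisfies $g$
preserves $x,y,X,Y$. There are three ways to demand the next step of a chain:
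\[
\begin{array}{l}
\delta^1_X=\lnot X\lor X_e\lor(x*X),\\
\delta^2_X=\lnot((X\land\lnot X_e)*g)\lor(x*X),\\
\delta^3_X=\lnot X\lor X_e\lor(\Box_\sd g\sept(x*X)).
\end{array}
\]
Define $\delta^i_Y$ likewise, put $\delta^i=\delta^i_X\land\delta^i_Y$, and let
\[
\Phi^i_\beta=t_0\land(X*Y)\land\Gamma\land\Box_\beta\delta^i\land
\bigl((\Box_\sd g\land\Box_\beta\delta^i)\sept\top\bigr).
\]
Then $\Phi^1_\beta,\Phi^2_\beta\in\Frag(\{(\beta,*)\})$ and
$\Phi^3_\beta\in\Frag(\{(\beta,\sept)\})$.

\begin{lemma}\label{lem:down}
If there is a finite tiling, then every $\Phi^i_\beta$ is satisfiable in $\Fin$,
with $g$ true only at $\emptyset$. Conversely, if $\Phi^i_\beta$ is satisfiable
in a PCM $M$, then there is a tiling of some shape in each of these cases:
\begin{enumerate}
\item $i=1$ and $\beta\notin\su^*$;
\item $i=2$, $\beta\in\su^*$, and $M$ has cross-split;
\item $i=3$, $\beta\notin\su^*$, and $M$ has cross-split.
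\end{enumerate}
\end{lemma}

\paragraph{Ascending chains.}
Let $\Gamma'$ be the conjunction of (G1) with the following formulae.
\begin{enumerate}
\item[(G5)] $\never(t'\land(t*x))$ for $(t,t')\notin\mathit{Hor}$, and
$\never(t'\land(t*y))$ for $(t,t')\notin\mathit{Ver}$.
\item[(G6)] $\never\bigl(C\land((\lnot X\land(X*x))*(Y*y))\bigr)$ and
$\never\bigl(C\land((X*x)*(\lnot Y\land(Y*y)))\bigr)$.
\end{enumerate}
The following formula lies in $\Frag(\{(\beta,\sept)\})$:
\[
\Psi_\beta=C\land(X*Y)\land\Gamma'\land\Box_\beta\bigl(\lnot C\lor((x*y)\sept C)\bigr).
\]

\begin{lemma}\label{lem:up}
Let $(\beta,\sept)$ be unsafe. Then $\Psi_\beta$ is satisfiable over $\Kcl$ iff
$\Nat\times\Nat$ can be tiled respecting $\mathit{Hor}$ and $\mathit{Ver}$.
\end{lemma}

\begin{theorem}[Undecidability]\label{thm:undec}
If $Q$ contains an unsafe pattern, then satisfiability of $\Frag(Q)$ over $\Kcl$
is undecidable.
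\end{theorem}
\begin{proof}
For an unsafe $(\beta,*)$ we have $\beta\notin\su^*$. By Lemma~\ref{lem:down}, a
decision procedure applied to $\Phi^1_\beta$ would separate the two sets of
Lemma~\ref{lem:insep}. For an unsafe $(\beta,\sept)$, use Lemma~\ref{lem:up} and
the undecidability of tiling $\Nat\times\Nat$~\cite{berger}.\qed
\end{proof}

\section{Extensions of PASL}
\label{sec:ext}

We now consider the additional properties treated in~\cite{dockins,hcgt}. Only
cross-split moves the boundary.

\paragraph{Cancellativity, indivisible unit, disjointness and splittability.}
The algebra $N$ of Theorem~\ref{thm:small} has the first three properties. For
the fourth, let $N'$ consist of the pairs $(a,I)\in N\times\Int$ such that
$I\neq\emptyset$ or $a=\epsilon$, composed componentwise. This set is closed
under defined compositions, so it inherits the PCM laws and the first three
properties. It has splittability, since a non-empty $I$ can be cut into non-empty
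$I_0,I_1$, and then $(a,I)=(a,I_0)\circ(\epsilon,I_1)$.

The projection $N'\to N$ is a covering. To lift a splitting of $a$, cut $I$ into
two non-empty sets; if $I=\emptyset$, the splitting is trivial by indivisible
unit. To lift a world compatible with $a$, pair it with an interval disjoint from
$I$.

\begin{theorem}[Dichotomy]\label{thm:main}
Let $\Kcl$ be the class of all PCMs that have some fixed subset of the properties
cancellativity, indivisible unit, disjointness and splittability. Let $Q$ be a
set of patterns.
\begin{enumerate}
\item If every pattern in $Q$ is safe, then satisfiability of $\Frag(Q)$ over
$\Kcl$ is \NEXP-complete,\footnote{One algorithm handles all safe formulae, and
the input is assumed to lie in $\Frag(Q)$. So $Q$ need not be recursive.} and the
satisfiable formulae do not depend on the chosen properties.
\item Otherwise it is undecidable.
\end{enumerate}
\end{theorem}
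\begin{proof}
By Theorem~\ref{thm:small}, the algebra $N'$ and Lemma~\ref{lem:cover}, a safe
formula is satisfiable over $\Kcl$ iff it is satisfiable in a PCM of size
$2^{O(n^3)}$. We can guess such a PCM and a valuation, and check them in time
polynomial in their size and $n$. The class $\Kcl$ contains the heap-like algebra
$\Int$, so Lemma~\ref{lem:hard} and Theorem~\ref{thm:undec} apply.\qed
\end{proof}

\begin{corollary}
For the entailments $A\to B$ of Proposition~\ref{prop:impfree}, validity in PASL,
and hence derivability in $LS_{PASL}$, is co-\NEXP-complete.
\end{corollary}

\paragraph{Cross-split.}
In $N$, the pieces of an event have no non-trivial part in common with earlier
worlds that overlap them. Cross-split supplies such common parts, and lets a
demand escape from a safe pattern.

\begin{theorem}\label{thm:cs}
Let $\Kcl$ be a class of PCMs with cross-split that has a heap-like member. For
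every $Q\neq\emptyset$, satisfiability of $\Frag(Q)$ over $\Kcl$ is undecidable.
\end{theorem}
\begin{proof}
Unsafe patterns are covered by Theorem~\ref{thm:undec}. For a safe $(\beta,*)$
use $\Phi^2_\beta$. For a safe $(\beta,\sept)$, in which $\beta\notin\su^*$, use
$\Phi^3_\beta$. Conclude by Lemmas~\ref{lem:insep} and~\ref{lem:down}.\qed
\end{proof}

\paragraph{The multiplicative unit.}
The literal $\munit$ cannot be added to the decidable classes of
Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:unit}
Allow the literal $\munit$ in normal formulae. Then satisfiability of $\Frag(Q)$
is undecidable over any class containing $\Heap$ if $Q\neq\emptyset$. Over the
class of all separation algebras it is undecidable even if $Q=\emptyset$.
\end{proposition}
\begin{proof}
For the first claim, replace $g$ by $\munit$ in the proof of
Theorem~\ref{thm:cs}. The worlds called $z$ in the proof of Lemma~\ref{lem:down}
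are then $\epsilon$, so cross-split is not needed. The models in $\Fin$ still
transfer to $\Heap$, because only the empty heap has empty domain.

For the second claim, take the conjunction of $\munit$, $x*\top$, $y*\top$,
$\never(\bigwedge_t\lnot t)$ and (G5). A model has invertible worlds $a\Vdash x$
and $b\Vdash y$. Invertible worlds are compatible with every world, so the tiles
true at the worlds $a^i\circ b^j$ tile $\Nat\times\Nat$. Conversely, a tiling of
$\Nat\times\Nat$ gives one of $\mathbb{Z}^2$ by compactness. This gives a model
on the group $\mathbb{Z}^2$, with $x$ and $y$ true at the two unit vectors.\qed
\end{proof}

\section{The heap model}
\label{sec:heap}

The proofs omitted from this section are in Appendix~\ref{app:heap}.

\begin{theorem}[Dichotomy for heaps]\label{thm:heapdich}
Satisfiability of $\Frag(Q)$ in $\Heap$ is decidable iff $Q=\emptyset$.
\end{theorem}

The formulae behind the negative half use negated variables and $\top$. Without
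these, and without the other constants, heaps turn out to be as general as
arbitrary PCMs.

Let $A$ and $B$ be built from variables by $*,\mimp,\land,\lor$, and suppose that
$A\to B$ fails in some PCM. By Proposition~\ref{prop:impfree} and
Theorem~\ref{thm:small} it fails in a finite one, where $E=A\mimp B$ is then
false at $\epsilon$. Adjoin an absorbing world $\infty$ that satisfies every
variable, and let it be the value of every undefined composition. By induction on
formulae of this fragment, $\infty$ satisfies them all and truth at the old
worlds is unchanged. We thus have a finite \emph{total} commutative monoid $M$ in
which $\epsilon\not\Vdash E$ and every subformula of $E$ holds somewhere.

We generate tokens again, now so that they can be realised as sets. Take
polarities in $E$, with $E$ itself positive. The \emph{keys} are now the
subformulae of $E$, and the pairs $(R,m)$ with $R$ a positive wand subformula and
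$m\in M$. Let $K(b)$ consist of the subformulae of $b$, including $b$, and the
pairs $(R,m)$ with $R$ among them. Each token $t$ has a value $\mu(t)\in M$, and
disjoint sets $\wh(t)$ and $\fr(t)$ of \emph{whole} and \emph{fragmented} keys.
\begin{itemize}
\item For each positive $R=a\mimp c$ and each $m\Vdash a$ there is a token
$\langle R,m\rangle$. It has value $m$, whole keys $K(a)\cup\{(R,m)\}$ and no
fragmented keys.
\item Let $b=b_0*b_1$ be negative, and let $x$ be a finite set of tokens with
$\mu(x)\Vdash b$. Suppose $K(b)\subseteq\wh(t)$ for some $t\in x$, and no key of
$K(b)$ is fragmented in any member of $x$. Then $e=(b,x)$ is an event with pieces
$e_0,e_1$. Choose $\mu(e_i)\Vdash b_i$ with $\mu(e_0)\circ\mu(e_1)=\mu(x)$. Put
$\wh(e_i)=K(b_i)$. Let $\fr(e_i)$ consist of the whole and fragmented keys of the
members of $x$, except those in $K(b_0)\cup K(b_1)$.
\end{itemize}
The \emph{rank} of $t$ is $|\fr(t)|$. For each $t\in x$ we have
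$\fr(t)\subsetneq\fr(e_i)$, the key $b$ being new. By induction on rank there are
therefore finitely many tokens and events.

Let $\Omega$ be the set of functions from events to $\{0,1\}$. A \emph{cell} is a
pair $(k,\omega)$ of a key and an element of $\Omega$. We identify the cells with
distinct natural numbers. Writing $h(x)=\bigcup_{t\in x}h(t)$, define
\[
\begin{array}{l}
h(\langle R,m\rangle)=\wh(\langle R,m\rangle)\times\Omega,\\[2pt]
h(e_i)=\bigl(K(b_i)\times\Omega\bigr)\cup
\{(k,\omega)\in h(x)\mid k\notin K(b_0)\cup K(b_1),\ \omega(e)=i\}.
\end{array}
\]
Then $h(e_0)$ and $h(e_1)$ partition $h(x)$. The tokens $\langle R,m\rangle$ are
\emph{proper}. The pieces of $(b,x)$ are proper if $x$ is a \emph{packet}, that
is, a set of proper tokens $t$ whose sets $h(t)$ are pairwise disjoint. Let a
variable $p$ hold in $\Fin$ exactly at the sets $h(x)$ with $x$ a packet and
$\mu(x)\Vdash p$.

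\begin{lemma}\label{lem:packet}
\begin{enumerate}
\item Packets $x,y$ with $h(x)=h(y)$ have $\mu(x)=\mu(y)$.
\item Let $w\in\Fin$ contain no cell with key in $K(R)$, and let
$w\cup h(\langle R,m\rangle)=h(y)$ for a packet $y$. Then $w=h(x)$ for a packet
$x$ with $\mu(x)\circ m=\mu(y)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:heaptruth}
\begin{enumerate}
\item Let $b$ be negative, and let $x$ be a packet with $K(b)\subseteq\wh(t)$ for
some $t\in x$. If $\mu(x)\Vdash b$ then $h(x)\Vdash b$.
\item Let $c$ be positive, and let $w\in\Fin$ contain no cell with key in $K(c)$.
If $w\Vdash c$ then $w=h(x)$ for a packet $x$ with $\mu(x)\Vdash c$.
\end{enumerate}
\end{lemma}

\begin{theorem}[Completeness for heaps]\label{thm:heap}
Let $A$ and $B$ be built from variables by $*,\mimp,\land,\lor$. The following
are equivalent: $A\to B$ is valid in all PCMs; it is derivable in $LS_{PASL}$; it
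is valid in $\Heap$; it is valid in $\Fin$. Deciding this is co-\NEXP-complete.
\end{theorem}
\begin{proof}
The first statement implies the second, and the second the third, by the
completeness and soundness of $LS_{PASL}$~\cite{hcgt}. The third implies the
fourth by Lemma~\ref{lem:cover}. If the first fails, carry out the construction
above. Only the empty packet $x$ has $h(x)=\emptyset$, and its value $\epsilon$
does not satisfy $E$. So $\emptyset\not\Vdash E$ by Lemma~\ref{lem:heaptruth},
and $A\to B$ fails in $\Fin$. The complexity is given by Theorem~\ref{thm:main}
and Lemma~\ref{lem:hard}.\qed
\end{proof}

The equivalence fails once $\top$ is added. Consider
\[
\bigl(l\land(\top\mimp(q\lor(p*c)))\bigr)*\top\ \to\
q\lor\bigl((l\land(c*\top))*\top\bigr)\lor\bigl((q\land(p*\top))*\top\bigr).
\]
Let a heap $z\circ v$ satisfy the left side, with $z$ satisfying its first
factor, and suppose $z\circ v\not\Vdash q$. Choose a minimal part $v'$ of $v$
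with $z\circ v'\not\Vdash q$. Then $z\circ v'$ splits into a $p$-part and a
$c$-part. If the $c$-part lies within $z$, the second disjunct holds. Otherwise
the $p$-part lies within $z\circ v''$ for a proper part $v''$ of $v'$, and the
third disjunct holds. So the formula is valid in $\Heap$. It fails at $\Nat$ in
the algebra of all subsets of $\Nat$ under disjoint union: let $l$ hold at
$\{0\}$, $q$ at the finite sets, $p$ at the infinite sets, and $c$ at the sets
$\{k\}$ with $k>0$.

\section{Future work}
\label{sec:future}

Our decision procedure searches for a model, and has not been implemented. The
consistency conditions of Section~\ref{sec:model} suggest a blocking condition
under which labelled proof search would itself terminate on safe formulae.
Formulating it, and testing it in a prover, is the natural next step.

One case of the classification remains. Theorem~\ref{thm:cs} settles every
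non-empty $Q$ for abstract classes with cross-split, but we have decided
$\Frag(\emptyset)$ under cross-split only for the heap model. The classes
$\Frag(Q)$ also always allow an existential connective directly below another,
and $\delta^3$ relies on this. Forbidding it may expose further decidable classes
for heaps. Finally, we have not studied the same patterns over the relational
models of Boolean BI.

\section{Related work}
\label{sec:related}

The undecidability of PASL and of its concrete models is due to Brotherston and
Kanovich~\cite{bk} and to Larchey-Wendling and Galmiche~\cite{lwg}. For Boolean
BI it already follows from Kurucz et al.~\cite{knss}. The encoding
in~\cite{lwg} uses $\munit\land A$ to make a hypothesis reusable, which is also
the idea behind the first half of Proposition~\ref{prop:unit}.
Knudstorp~\cite{knud} obtains undecidability from $*$ and the Boolean connectives
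alone. Galatos et al.~\cite{gjkr} obtain it from $\land,\lor,\lnot,\mimp$, even
for intuitionistic BI. Both papers build a grid from chains of worlds using
associativity, and Section~\ref{sec:lower} follows them in this. What is added
there is control of the pattern, and the use of cross-split to reach the safe
patterns. We know of no earlier classification by nesting, and of no decidability
result matching these lower bounds.

Implication-free logics with distributive $\land$ and $\lor$ were shown decidable
by Giambrone~\cite{giam} and Kozak~\cite{kozak}. Their results concern relational
or algebraic semantics, where composition need not be a partial function. On
$\Fin$, the wand is the implication of the contractionless semilattice semantics
of Giambrone, Meyer and Urquhart~\cite{gmu}, and we have not found an earlier
decision procedure for it in the presence of $\lor$. Larchey-Wendling and
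Galmiche~\cite{eyes} show that cancellativity does not affect validity. For safe
formulae this also follows from Theorem~\ref{thm:small}. Obtaining a finite model
by discarding contexts that no proof can use goes back at least to
Lafont~\cite{lafont}. Our tokens and events adapt the unfoldings of Nielsen,
Plotkin and Winskel~\cite{npw}.

For heaps, quantifier-free assertions with points-to predicates are decidable and
have been axiomatised~\cite{cyo,dlm}, but they contain no propositional
variables. The closest relatives of Theorem~\ref{thm:heap} are completeness
theorems for language models. Pentus~\cite{pentus} proves one for the
non-commutative Lambek calculus, without $\land$ or $\lor$. Kanovich, Kuznetsov
and Scedrov~\cite{kks}, using a method of Buszkowski, prove one for the
commutative fragment with only $\mimp$ and $\land$. The functions $\omega$ of
Section~\ref{sec:heap}, which choose a side at each splitting, are modelled on
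the switchings of Danos and Regnier~\cite{dr}.

\appendix
\section{Appendix}

\subsection{Proofs in Section~\ref{sec:model}}
\label{app:model}

\noindent Proof of Lemma~\ref{lem:alg}.
\begin{proof}
We first show, by induction on stages, that a token whose past has an event for
$\psi$ meets the key $\psi$ but does not hold it. For the tokens where this is
known, it has the following consequence:
\begin{quote}
$(\dagger)$ if a consistent set holds $\psi$, then its past has no event for
$\psi$.
\end{quote}
Indeed, the member that holds $\psi$ has no such event, and the other members do
not meet $\psi$. Only pieces have a non-empty past, so consider the pieces of
$e=(\psi,x)$. The set $x$ holds all of $K(\psi)$. By $(\dagger)$, the events in
its past are for subformulae whose keys lie outside $K(\psi)$, and by induction
$x$ meets those keys. Their sections are halved between $e_0$ and $e_1$, and so
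is the section at $\psi$. This completes the induction.

Now compare $y+x$ with $y+e_0+e_1$. They have the same value, estate and flags.
The members of $x$ partition the same set as $e_0$ and $e_1$ do. So conditions
1--3 of consistency hold for one iff they hold for the other. The past of the
second is that of the first together with $e$. If $y+x$ is consistent then it
holds $\psi$, so by $(\dagger)$ adding $e$ preserves condition~4. The converse is
immediate. This proves the invariance.

Submultisets of a consistent multiset are consistent. Hence either bracketing of
$[x]\circ[y]\circ[z]$ is defined iff $x+y+z$ is consistent, and $N$ is a PCM.
Estates of tokens are non-empty. So $x+x$ is consistent only for empty $x$, and
only the empty multiset is equivalent to the empty multiset. This gives
disjointness and indivisible unit.

For cancellativity, let $x+z\equiv y+z$. For an event $e$ for a $*$-subformula,
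write $x_e$ for its second component. Replacing $e_0+e_1$ by $x_e$ terminates,
because the members of $x_e$ come from earlier stages. So we may assume that
neither $x$ nor $y$ contains both pieces of an event. In the free abelian group
on the tokens, $x-y=\sum_e c_e(e_0+e_1-x_e)$ for finitely many integers $c_e$.
Suppose some $c_e\neq0$, and choose such an $e$ of latest stage. Then $e_0$ and
$e_1$ both have coefficient $c_e$ in $x-y$. So $x$ or $y$ contains both, a
contradiction. Hence $x=y$.\qed
\end{proof}

\noindent Proof of Lemma~\ref{lem:count}.
\begin{proof}
Let $y$ be consistent. It has at most $n$ flags, and at most $n$ events in its
past. Consider any token that belongs to $y$, or to the second component of an
event in the past of $y$. By Definition~\ref{def:tokens} it is $r$, or the token
generated by a flag of $y$, or a piece of an event in the past of $y$. There are
at most $3n+1$ such tokens.

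Suppose the flags of $y$ have been named. List the past of $y$ in order of
generation. Each event is given by a subformula and a subset of the tokens named
so far, and $y$ itself is given by one more subset. This takes $O(n^2)$ bits.

Each flag $(\psi,x)$ of $y$ has a consistent $x$, whose own flags are earlier
flags of $y$. So the flags can be named in order of generation by the same
method, with $O(n^2)$ bits each. Altogether $O(n^3)$ bits determine $y$.\qed
\end{proof}

\noindent Proof of Lemma~\ref{lem:truth}.
\begin{proof}
By induction on $\chi$, using~\eqref{eq:keys}. The cases of $p$, $\lnot p$,
$\top$, $\bot$, $\land$ and $\lor$ are immediate. If $\mu(x)\neq\epsilon$ then
$[x]$ is not the unit, which deals with $\lnot\munit$.
\begin{itemize}
\item $\chi=[\chi_0,\chi_1]_\downarrow$. Let $[x]=[y_0]\circ[y_1]$. Then
$\mu(x)=\mu(y_0)\circ\mu(y_1)$, so $\mu(y_i)\Vdash\chi_i$ for some $i$. The
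estate and flags of $y_i$ are included in those of $x$. Since
$\In(\chi_i)=\emptyset$ and $\Out(\chi_i)\subseteq\Out(\chi)$, the set $y_i$
suits $\chi_i$. So $[y_i]\Vdash\chi_i$.

\item $\chi=[\chi_0,\chi_1]_\uparrow$. Let $x+y$ be consistent. The set $x$ holds
every key of $K(\chi)$. By conditions 2 and 3, no such key is met by $y$ or
flagged in $y$. As $\In(\chi_0)=\emptyset$, the set $y$ suits $\chi_0$. As
$\Out(\chi_1)=\emptyset$, the set $x+y$ suits $\chi_1$. Either
$\mu(y)\Vdash\chi_0$ or $\mu(x+y)\Vdash\chi_1$, and the induction hypothesis
applies.

\item $\chi=\chi_0*\chi_1$. Then $e=(\chi,x)$ is an event, and
$[x]=[e_0]\circ[e_1]$. The piece $e_i$ holds $\In(\chi_i)$ and meets no key of
$\Out(\chi_i)$. Its flags are those of $x$. Since $x$ holds $K(\chi)$, no key of
$K(\chi)$ is flagged, by condition~3. So $\{e_i\}$ suits $\chi_i$, and
$[e_i]\Vdash\chi_i$.

\item $\chi=\chi_0\sept\chi_1$. Then $e=(\chi,x)$ is an event, and no key of
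$K(\chi)$ is met by $x$ or flagged in $x$. The token $e_0$ meets only keys of
$K(\chi)$ other than $\chi$. Its only new flag is $e$, which is for $\chi$, and
its past is empty. Also $\mu(x)\circ\mu(e_0)$ is defined. So $x+e_0$ is
consistent. The token $e_0$ holds $\In(\chi_0)\cup\In(\chi_1)$, and no key of
$\Out(\chi_0)\cup\Out(\chi_1)$ is met by $x+e_0$ or flagged in it. Hence
$\{e_0\}$ suits $\chi_0$ and $x+e_0$ suits $\chi_1$. So $[e_0]\Vdash\chi_0$ and
$[x]\circ[e_0]\Vdash\chi_1$.\qed
\end{itemize}
\end{proof}

\subsection{Proofs in Section~\ref{sec:lower}}
\label{app:lower}

\noindent Proof of Lemma~\ref{lem:hard}.
\begin{proof}
We reduce from dependency quantified Boolean formulae, whose truth problem is
\NEXP-complete~\cite{pra}. An instance is a Boolean formula $\theta$ in variables
$x_i$ ($i\in I$) and $y_j$ ($j\in J$), together with sets $D_j\subseteq I$. It is
true if there are functions $f_j:\{0,1\}^{D_j}\to\{0,1\}$ such that $\theta$
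holds for all values of the $x_i$ when each $y_j$ is given by $f_j$. By adding a
dummy variable we may take each $D_j$ to be non-empty.

Use variables $b_{i,c}$, $z_j$ and $y_{j,c}$, for $c\in\{0,1\}$. For
$D\subseteq I$ let $S_D$ be the $*$-product of the formulae $b_{i,0}\lor b_{i,1}$
with $i\in D$. For $L\subseteq J$ let $Z_L$ be the $*$-product of the $z_j$ with
$j\in L$. Empty products are omitted. Let $A$ be the $*$-product of all the
$b_{i,c}$ and all the formulae
\[
z_j\land\bigl(S_{D_j}\mimp(y_{j,0}\lor y_{j,1})\bigr).
\]
Obtain $\theta'$ from the negation normal form of $\lnot\theta$ by replacing the
literal ``$x_i=c$'' with $b_{i,c}*S_{I\setminus\{i\}}*Z_J$, and the literal
``$y_j=c$'' with $y_{j,c}*S_{I\setminus D_j}*Z_{J\setminus\{j\}}$. Put
$B=\theta'*S_I$. Then $A\land\lnot B\in\Frag(\emptyset)$.

Suppose $h\Vdash A\land\lnot B$ in some PCM, and fix a splitting of $h$ that
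witnesses $A$. For an assignment $\sigma$ on a subset of $I$, let $h_\sigma$ be
the composition of the parts chosen for the $b_{i,\sigma(i)}$. Let $k_j$ be the
part chosen for the $j$th conjunction. For $\sigma\in\{0,1\}^{D_j}$ pick
$f_j(\sigma)=c$ with $k_j\circ h_\sigma\Vdash y_{j,c}$. For a total $\sigma$, the
composition $v$ of $h_\sigma$ with all the $k_j$ satisfies the translation of
each true literal. If $\theta$ were false under $\sigma$, then $v\Vdash\theta'$.
The remaining parts of $h$ satisfy $S_I$, so we would have $h\Vdash B$. Hence the
instance is true.

Conversely, given the $f_j$, work in $\Fin$. Let each $b_{i,c}$ and each $z_j$
hold at its own singleton. Let $y_{j,c}$ hold at the sets $k_j\cup h_\sigma$ with
$f_j(\sigma)=c$. The union of all the singletons satisfies $A$. Removing an
$S_I$-part from it leaves a world $v$ as above. There the translation of a
literal holds iff the literal is true, so $v\not\Vdash\theta'$. Thus $B$
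fails.\qed
\end{proof}

\noindent Proof of Lemma~\ref{lem:insep}.
\begin{proof}
Take a deterministic Turing machine, started on a blank one-way tape, and its
usual tiles~\cite{veb}. The tile $t_0$ marks column $0$ as the left end and
forces row $0$ to be the initial configuration. Each row forces the next
configuration in the row above, and no row can follow a rejecting one. Let
$\mathit{Right}$ contain the tiles whose right edge the head does not cross. Let
$\mathit{Top}$ contain the tiles that carry no head in a non-accepting state.

An accepting run gives a finite tiling. If the machine rejects, then any tiling
follows its run, with the head present in each row. Such a tiling can neither
stop at or before the rejecting row nor continue beyond it, so none exists. The
accepting and the rejecting machines are recursively inseparable.\qed
\end{proof}

\noindent Proof of Lemma~\ref{lem:down}.
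\begin{proof}
Let $\tau$ be a tiling of finite shape $m\times m'$. Take distinct numbers $a_i$
for $i<m$ and $b_j$ for $j<m'$. Put $v_i=\{a_i,\dots,a_{m-1}\}$ and
$w_j=\{b_j,\dots,b_{m'-1}\}$. Let $X$ hold at the sets $v_i$, let $X_e$ hold at
$v_{m-1}$, and let $x$ hold at the sets $\{a_i\}$. Treat $Y$, $Y_e$ and $y$
likewise. Let $\tau(i,j)$ hold at $v_i\cup w_j$, and $g$ at $\emptyset$. Nothing
else holds anywhere. If removing one element $a_k$ from $v_i\cup w_j$ leaves a
tiled world, that world is $v_{i+1}\cup w_j$, and similarly for the $b_k$. So
(G2) holds, and (G1), (G3) and (G4) are clear. Each $\delta^i$ holds at every
world, and $\emptyset\Vdash\Box_\sd g$. Hence $v_0\cup w_0\Vdash\Phi^i_\beta$.

Conversely, let $h\Vdash\Phi^i_\beta$. There is a world $z_0$ compatible with $h$
that satisfies $\Box_\sd g\land\Box_\beta\delta^i$. We claim that every part $v$
of $h$ satisfying $X\land\lnot X_e$ satisfies $x*X$.

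First, if $\beta\notin\su^*$ then $v\Vdash\delta^i$. The moves $\sd$ and $\su$
can stay at the current world, and $\sa$ can always move to $\epsilon$. If
$\beta$ has no $\sa$, then it has a $\sd$, and it leads from $h$ to $v$. If
$\beta$ has an $\sa$, then the letters before the last $\sa$ lead from $z_0$ to
$z_0$ or to $\epsilon$. Both are compatible with $v$, so $\beta$ leads from $z_0$
to $v$. In case~1 this proves the claim.

In cases 2 and 3 there is a world $z\Vdash\Box_\sd g$ with $z\circ v\Vdash x*X$.
In case~3 it is supplied by $\delta^3_X$ at $v$. In case~2 take $z=z_0$: the
world $z_0\circ v$ satisfies both $\delta^2_X$ and $(X\land\lnot X_e)*g$. Write
$z\circ v=a\circ b$ with $a\Vdash x$ and $b\Vdash X$. Cross-split gives
$a=a_z\circ a_v$ and $b=b_z\circ b_v$, with $z=a_z\circ b_z$ and
$v=a_v\circ b_v$. Both $a_z$ and $b_z$ satisfy $g$. By (G4), $a_v\Vdash x$ and
$b_v\Vdash X$, which proves the claim. The same claim holds for $Y$.

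Write $h=v_0\circ w_0$ with $v_0\Vdash X$ and $w_0\Vdash Y$. As long as
$v_i\not\Vdash X_e$, use the claim to write $v_i=a_i\circ v_{i+1}$ with
$a_i\Vdash x$ and $v_{i+1}\Vdash X$. Define the $w_j$ likewise. Each
$v_i\circ w_j$ is defined, and by (G1) it satisfies some tile $\tau(i,j)$. We may
take $\tau(0,0)=t_0$. By (G2) and (G3), $\tau$ is a tiling.\qed
\end{proof}

\noindent Proof of Lemma~\ref{lem:up}.
\begin{proof}
We first check that $\beta$ leads from any world to each of its extensions.
\begin{itemize}
\item If $\beta$ has no $\sa$, then it has a $\su$, which suffices.
\item If it has exactly one $\sa$, then a $\sd$ precedes it or a $\su$ follows
it. The earlier of these two letters moves to $\epsilon$, and the later one moves
to any world.
\item If it has more, then the first $\sa$ moves to $\epsilon$. We stay there
until the last $\sa$, which moves to any world.
\end{itemize}

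Let $v_0\circ w_0\Vdash\Psi_\beta$, with $v_0\Vdash X$ and $w_0\Vdash Y$. Suppose
$v_k\Vdash X$ and $w_k\Vdash Y$, and that $v_k\circ w_k$ extends $v_0\circ w_0$
and satisfies $C$. Then there are $a\Vdash x$ and $b\Vdash y$ with
$v_k\circ a\circ w_k\circ b\Vdash C$. By (G6), $v_{k+1}=v_k\circ a$ satisfies $X$
and $w_{k+1}=w_k\circ b$ satisfies $Y$. So both chains are infinite, and every
$v_i\circ w_j$ is defined. By (G1) and (G5), tiles chosen at these worlds tile
$\Nat\times\Nat$.

Conversely, given a tiling $\tau$, take distinct numbers $a_i,b_j$. Put
$v_i=\{a_0,\dots,a_i\}$ and $w_j=\{b_0,\dots,b_j\}$ in $\Fin$. Let $X$ hold at
the $v_i$, $Y$ at the $w_j$, $x$ at the $\{a_i\}$, and $y$ at the $\{b_j\}$. Let
$\tau(i,j)$ hold at $v_i\cup w_j$, and $C$ at the sets $v_k\cup w_k$. In any
splitting of $v_k\cup w_k$ as $(X*x)*(Y*y)$, the two halves are $v_k$ and $w_k$.
So (G6) holds. The formulae (G1) and (G5) hold as before, and the formula under
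$\Box_\beta$ holds everywhere. Hence $v_0\cup w_0\Vdash\Psi_\beta$.\qed
\end{proof}

\subsection{Proofs in Section~\ref{sec:heap}}
\label{app:heap}

\noindent Proof of Theorem~\ref{thm:heapdich}.
\begin{proof}
For $Q\neq\emptyset$ apply Theorem~\ref{thm:cs} to $\{\Heap\}$. Now let
$\varphi\in\Frag(\emptyset)$ have size $n$ and hold at a heap $h_0$. Descend from
the root, choosing true disjuncts and witnesses for the existential connectives.
This gives heaps $h_0,\dots,h_k$ with $k\le2n$. The truth of $\varphi$ at $h_0$
follows from some equations $h_i\circ h_j=h_l$, together with the truth of some
subformulae without existential connectives at some of the $h_i$.

Call two addresses equivalent if, for all $i,j$, the statement ``$h_i$ and $h_j$
are both defined and equal here'' has the same truth value at both. Number the
classes, of which there are at most $2^{(k+1)^2}$. For each class
$D\subseteq\mathit{dom}(h_i)$, let the heap $h'_i$ send the number of $D$ to the
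least $j$ such that $h_j$ equals $h_i$ on $D$. The $h'_i$ satisfy the chosen
equations.

Define $\mu$ on a one-cell heap as follows. If the cell sends the number of a
class $D\subseteq\mathit{dom}(h_j)$ to $j$, its image is the restriction of $h_j$
to $D$. Otherwise its image is empty. Extend $\mu$ to all heaps by taking unions.
It preserves the unit and all defined compositions, and $\mu(h'_i)=h_i$. Pull the
valuation back along $\mu$. As in Lemma~\ref{lem:cover}, a normal formula without
existential connectives that holds at $\mu(h)$ holds at $h$. So
$h'_0\Vdash\varphi$.

The new valuation depends only on the presence of cells from a finite set
computable from $n$. There are finitely many such valuations of the variables of
$\varphi$. Under each one, the variables are Boolean combinations of assertions
$(a\mapsto j)*\top$. Satisfiability of the resulting quantifier-free assertion is
decidable~\cite{cyo,dlm}.\qed
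\end{proof}

\noindent Proof of Lemma~\ref{lem:packet}.
\begin{proof}
Call $\omega(e)$ the \emph{bit} of $e$, and give an event the rank of its pieces.
By induction, $h(t)$ depends only on the bits of events of rank lower than that
of $t$, and on the bit of the event that generated $t$. Replacing both pieces of
an event $(b,x)$ by $x$ turns a packet into a packet with the same set of cells
and the same value. This process terminates, because ranks fall. Call a packet
\emph{reduced} if no such replacement applies.

(1) It suffices to show that reduced packets $x,y$ with $h(x)=h(y)$ are equal.
Remove their common members. Suppose a piece remains, and take a remaining piece
$e_i$ of greatest rank, say $e_i\in x$, where $e$ is an event for $b$. Among the
other remaining tokens, only $e_{1-i}$ can depend on the bit of $e$, and it is
not in $x$. The section of $h(e_i)$ at the key $b$ is
$\{\omega\mid\omega(e)=i\}$. A set that is disjoint from this one and independent
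of the bit of $e$ is empty. So this is also the section of $h(x)$ at $b$. But the
section of $h(y)$ at $b$ is independent of that bit if $e_{1-i}\notin y$, and it
contains $\{\omega\mid\omega(e)=1-i\}$ otherwise. This contradicts $h(x)=h(y)$.

So only tokens $\langle R,m\rangle$ can remain. If there are any, choose one with
$R$ nearest the root. In the other packet, the key $(R,m)$ belongs to a different
token $\langle R',m'\rangle$. Then $R$ lies in the antecedent of $R'$, contrary
to the choice of $R$.

(2) We may assume that $y$ is reduced. Choose $\omega$ with $\omega(e)=1-i$ for
every piece $e_i\in y$. The cell $((R,m),\omega)$ lies in $h(t)$ for some
$t\in y$, and by the choice of $\omega$ we have $(R,m)\in\wh(t)$. If
$t\neq\langle R,m\rangle$, then $(R,m)\in K(b)\subseteq\wh(t)$ for some
subformula $b$, so $R\in\wh(t)$ too. But neither $w$ nor $h(\langle R,m\rangle)$
has a cell with key $R$. So $t=\langle R,m\rangle$, and we take
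$x=y\setminus\{t\}$.\qed
\end{proof}

\noindent Proof of Lemma~\ref{lem:heaptruth}.
\begin{proof}
Note that $h(t)$ contains all cells with key in $\wh(t)$. It also contains some
cell with key $k$ for each $k\in\fr(t)$. This follows by induction, since $h(x)$
does not depend on the bit of an event $(b,x)$. We prove both parts by induction
on the subformula. Variables and $\lor$ are immediate. So is $\land$, using
Lemma~\ref{lem:packet}(1) in the positive case.
\begin{itemize}
\item Negative $b=b_0*b_1$. The set $h(t)$ contains all cells with key in $K(b)$,
and the members of $x$ are disjoint. So no key of $K(b)$ is fragmented in a
member of $x$. Thus $e=(b,x)$ is an event with proper pieces. By induction
$h(e_i)\Vdash b_i$, and these two sets partition $h(x)$.

\item Negative $b=c\mimp b'$. Let $w\Vdash c$ be disjoint from $h(x)$. Then $w$
has no cell with key in $K(c)$. By induction $w=h(y)$ for a packet $y$ with
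$\mu(y)\Vdash c$. The set $x\cup y$ is a packet whose value satisfies $b'$. By
induction $h(x)\cup w\Vdash b'$.

\item Positive $c=c_0*c_1$. Apply the induction hypothesis to the two halves of
$w$, and take the union of the two packets.

\item Positive $R=a\mimp c'$. Let $m\Vdash a$. By induction
$h(\langle R,m\rangle)\Vdash a$, and this set is disjoint from $w$. So
$w\cup h(\langle R,m\rangle)\Vdash c'$. This union has no cell with key in
$K(c')$, so by induction it is $h(y)$ for a packet $y$ with $\mu(y)\Vdash c'$. By
Lemma~\ref{lem:packet}(2), $w=h(x)$ for a packet $x$ with
$\mu(x)\circ m\Vdash c'$. At least one such $m$ exists, namely $\infty$. By
Lemma~\ref{lem:packet}(1), the value $\mu(x)$ is the same for every $m$. Hence
$\mu(x)\Vdash R$.\qed
\end{itemize}
\end{proof}

\end{document}
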